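\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist{nosep}
\setlist[enumerate]{label=(\roman*)}
\titleformat{\section}{\centering\normalfont\normalsize\scshape}{\thesection.}{0.5em}{}
\titleformat{\subsection}{\centering\normalfont\normalsize}{\thesubsection}{0.6em}{\itshape}
\titleformat{\paragraph}[runin]{\normalfont\normalsize\itshape}{}{0pt}{}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}

\title{\large\textbf{Exact Conditions for Lone Wolves and Lattices\\ in Bayesian Matching with Transfers}}
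\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
I give necessary and sufficient conditions for the \emph{Lone Wolf} and \emph{lattice} properties of Bayesian stable outcomes when utility is transferable and workers are privately informed. \citet{li2026} obtains these properties under additive separability, or under comonotonicity and posterior independence. I assign to each alternating path and cycle a \emph{round-trip value}, which is computed from primitives and does not change when constants are added to matching values. For generic constants, the set of unmatched agents is invariant if and only if no path has negative value. The lattice property holds generically if and only if no path or cycle has negative value, and this is equivalent to generic uniqueness of the matching. Values, priors and information structures are unrestricted. Under posterior independence, comonotonicity can be replaced by the absence of a single pattern on at most four types. The new domain is maximal and contains the standard monotone supermodular markets. I also determine which correlations are compatible with each property, and settle whether the lattice results hold when firms observe their own workers.

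\medskip
\noindent\textsc{Keywords.} Matching, transfers, adverse selection, Bayesian stability, Lone Wolf, lattice, maximal domain.

\noindent\textsc{JEL classification.} C78, D82, D83.
\end{abstract}

\section{Introduction}

How much adverse selection can the structure of stable outcomes withstand? In the assignment game, an agent who is left out of one stable outcome earns nothing in any of them, and stable payoffs form a lattice \citep{ss1971,dg1985}. These are the \emph{Lone Wolf} and \emph{lattice} properties. When workers are privately informed, a firm that tries to hire one away must ask which of his types would accept, and both properties are at risk.

\citet{li2026} compares Bayesian stable outcomes that share a type profile and an information structure. That paper shows that the two properties can fail, and recovers them under either of two hypotheses. The first is that a worker's comparison of firms does not depend on his type. The second combines \emph{comonotonicity}, under which eagerness to join a firm is never bad news for that firm, with independence of posterior beliefs across workers. Under either hypothesis, a firm that is idle in one stable outcome earns zero in all of them, and generically the unmatched agents are invariant and payoffs form a lattice.

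These hypotheses are demanding. Suppose that all firms prefer abler workers, and that abler workers have a stronger relative taste for better firms. Then the workers most eager to move to a worse firm are the least able, so comonotonicity fails. Yet this is the standard environment of \citet{lmps2014}.

My main result replaces the sufficient conditions by exact ones. Two matchings differ along alternating paths and cycles. To each of these I attach a \emph{round-trip value}: the gain that deviating pairs can secure in moving from the first matching to the second, plus the gain in moving back. With complete information the two gains cancel. With screening their sum can have either sign. Theorem~\ref{thm:main} shows that these signs decide each property. If the relevant values are nonnegative, the property holds generically. If one is negative, the property fails on an open set of markets that differ from the given one only by constants in the matching values. The condition for the lattice property also makes the matching itself generically unique.

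The remaining results translate this characterization into conditions on values and on beliefs. Theorem~\ref{thm:values} shows that, under posterior independence, it is enough to exclude a \emph{crossing}, in which two firms face adverse selection over overlapping ranges of one worker's types. Monotone supermodular markets have no crossings. No larger domain works, in a sense made precise below.

Theorems~\ref{thm:corr} and~\ref{thm:obs} take up two questions that \citet{li2026} leaves open. The first is which correlations are harmless under comonotonicity. Uniformly over information structures with a given common knowledge event, Lone Wolf survives exactly when each worker is correlated with at most one other. The generic lattice property survives exactly when types are pairwise independent. The second question is whether the lattice results need a restriction on values when firms observe their own workers. The generic result needs none. The stronger claim, that invariance of the unmatched agents implies the lattice property, is true if the common knowledge event is a product set and false in general.

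Section~\ref{sec:model} describes the model, and Section~\ref{sec:main} gives the characterization. Sections~\ref{sec:values} and~\ref{sec:beliefs} treat values and beliefs. Section~\ref{sec:end} lists what remains open, and Appendix~\ref{app} contains the proofs.

\paragraph{Related literature.}
The closest work is \citet{li2026}. From it I take the model, the properties, the comparison along alternating paths, and the roles of information rents and exceptional hyperplanes. That paper builds on \citet{hu2026}, who holds information fixed in a model without transfers. \citet{peralta2025} proves a Lone Wolf theorem for the belief-free solution concept of \citet{lmps2014}.

Bayesian stability is due to \citet{liu2020} and \citet{chenhu2024}, who give sufficient conditions for efficiency; \citet{liu2023} uses a comonotonicity condition for the same purpose. Generic uniqueness under the earlier hypotheses is close in spirit to those results. The contribution here is the exact boundary. Adding inequalities so that transfers cancel is the cyclical monotonicity argument of \citet{rochet1987}, and the maximality statements follow the pattern of \citet{gs1999}.

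\section{The matching market}\label{sec:model}

The model is that of \citet{li2026}. There are finite sets $I$ of workers and $J$ of firms. Worker $i$ privately knows his type, an element of a finite set $T_i$. The prior $\beta$ on $T=\prod_iT_i$ has full support. If $i$ works for $j$ at the wage $p_i$, he receives $a_{ij}(t_i)+p_i$ and the firm receives $b_{ij}(t_i)-p_i$. I also regard $a_{ij}$ and $b_{ij}$ as functions on $T$.

Add a null agent $0$ to each side, and write $I_0=I\cup\{0\}$ and $J_0=J\cup\{0\}$. All values that involve a null agent are zero. A one-to-one matching $\mu$ assigns $\mu(h)=0$ to an unmatched agent $h$, and $\mu(0)=0$. An \emph{outcome} $(\mu,p)$ is a matching together with wages, where $p_i=0$ if $i$ is unmatched or null.

\subsection{Bayesian stability}

Firm $j$'s information is a partition $\Pi_j$ of $T$, and $\Pi_j(s)$ is the cell containing $s$. The null firm is fully informed. Given the true profile $t$, let $K=K_\Pi(t)$ be the cell containing $t$ in the finest common coarsening of the partitions. Payoffs at $s\in T$ are
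\[
u_i(s)=a_{i\mu(i)}(s)+p_i,\qquad v_j(s)=\E[b_{\mu(j)j}\mid\Pi_j(s)]-p_{\mu(j)} .
\]

\begin{definition}\label{def:stable}
An outcome $(\mu,p)$ is \textbf{Bayesian stable} at $(t,\Pi)$ if, at every $s\in K$,
\begin{enumerate}
\item all payoffs are nonnegative, and
\item there are no $i\in I$, $j\in J\setminus\{\mu(i)\}$ and $w\in\R$ such that $s$ belongs to $D=\{s':a_{ij}(s')+w>u_i(s')\}$ and
\[
\E[b_{ij}\mid\Pi_j(s)\cap D]-w>\E[b_{\mu(j)j}\mid\Pi_j(s)\cap D]-p_{\mu(j)} .
\]
\end{enumerate}
The set $S^B(t,\Pi)$ of these outcomes is the \textbf{stratum}.
\end{definition}

\subsection{Structural properties}

\begin{definition}
Consider the outcomes of one stratum, with payoffs evaluated at $t$.
\begin{enumerate}
\item \textbf{Payoff Lone Wolf} holds for agent $h$ if $h$ is either matched in all outcomes or earns zero in all outcomes. Its \textbf{firm-side} version requires this of every firm.
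\item \textbf{Matched-set Lone Wolf} holds if all outcomes have the same unmatched agents. The \textbf{matching is unique} if they all have the same matching.
\item The \textbf{lattice property} holds if any two outcomes have a join and a meet in the stratum. A \emph{join} gives each worker the larger and each firm the smaller of the two payoffs. A \emph{meet} does the opposite.
\end{enumerate}
\end{definition}

A \emph{shift} $x\in\R^{I\times J}$ replaces every $b_{ij}$ by $b_{ij}+x_{ij}$; entries with a null index are zero. It changes the level of each pair's surplus and leaves the dependence on types alone. A property holds \textbf{generically} if it holds at all shifts outside a finite union of affine hyperplanes. It \textbf{fails robustly} if it fails on a nonempty open set of shifts. These cases are mutually exclusive.

\citet{li2026} uses three conditions, all invariant under shifts.
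\begin{itemize}
\item \emph{Additive separability}: $a_{ij}-a_{i\ell}$ is constant for all $i\in I$ and $j,\ell\in J$.
\item \emph{Comonotonicity}: for all such $i,j,\ell$ and all $r,s\in T_i$, if $a_{ij}-a_{i\ell}$ is strictly larger at $s$ than at $r$, then $b_{ij}(s)\ge b_{ij}(r)$.
\item \emph{Posterior independence}: $\beta(\cdot\mid C)$ is a product distribution for every cell $C$ of every firm.
\end{itemize}
The next section identifies the weakest shift-invariant hypothesis for each property.

\section{Round trips}\label{sec:main}

\subsection{Stable wages}

Fix $t$ and $\Pi$. For a matching $\mu$ and a pair $(i,j)\in I_0\times J_0$, put $\delta=a_{ij}-a_{i\mu(i)}$ and define the \emph{threshold}
\begin{equation}\label{eq:theta}
\theta^\mu_{ij}=\max_{s\in K}\Bigl\{\delta(s)+\E\bigl[b_{ij}-b_{\mu(j)j}\bigm|\Pi_j(s)\cap\{\delta\ge\delta(s)\}\bigr]\Bigr\}.
\end{equation}
The firm chooses the least eager type that it will attract. It then evaluates the exchange of workers conditional on acceptance. The threshold depends on $\mu$ only through $\mu(i)$ and $\mu(j)$, and a shift raises it by $x_{ij}-x_{\mu(j)j}$.

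\begin{lemma}[Thresholds]\label{lem:theta}
An outcome $(\mu,p)$ belongs to $S^B(t,\Pi)$ if and only if
\begin{equation}\label{eq:ineq}
p_i-p_{\mu(j)}\ge\theta^\mu_{ij}\qquad\text{for all }(i,j)\in I_0\times J_0 .
\end{equation}
\end{lemma}

Pairs with a null agent express individual rationality. If $\mu(i)=j$ or $\mu(j)=i$, the inequality reads $0\ge0$, and I call it \emph{trivial}. The \emph{slack} of an inequality is its left side minus its right side.

\begin{proposition}[One matching]\label{prop:one}
In any market, the outcomes of a stratum that use a given matching are closed under joins and meets. If there are any, one of them is best for all workers and worst for all firms, and one is the reverse.
\end{proposition}

Thus the lattice property can fail only when several matchings are stable.

\subsection{Paths and cycles}

A \emph{chain} $c$ is a path with at least one edge, or a cycle with at least four, whose agents are distinct and alternate between workers and firms. Assign its edges alternately to two matchings $\mu$ and $\nu$, and leave all other agents unmatched. Let
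\[
P(\nu)=\{(i,\nu(i)):i\in I\text{ on }c\}\cup\{(0,j):j\in J\text{ on }c,\ \nu(j)=0\},
\]
and define $P(\mu)$ likewise. Each agent on $c$ occurs exactly once in each set.

\begin{definition}
The \textbf{round-trip value} of $c$ is
\begin{equation}\label{eq:R}
R(c)=\sum_{(i,j)\in P(\nu)}\theta^\mu_{ij}+\sum_{(i,j)\in P(\mu)}\theta^\nu_{ij}.
\end{equation}
The instances of \eqref{eq:ineq} that correspond to its terms are the \emph{chain inequalities}.
\end{definition}

A shift raises the first sum by $x(\nu)-x(\mu)$, where $x(\mu)$ is the sum of $x$ over the edges of $\mu$. It lowers the second sum by the same amount. Hence $R(c)$ is invariant under shifts.

As a function of $b$, the first sum is a maximum of finitely many affine functions. A shift raises each of them by the nonzero linear form $x(\nu)-x(\mu)$. Let $\cH$ be the union of their zero sets, over all chains and both assignments of edges. Then $\cH$ is a finite union of affine hyperplanes in the space of firm values, and it depends only on $a$, $\beta$, $\Pi$ and $K$. For any $b$, the shifts that move $b$ into $\cH$ also form a finite union of affine hyperplanes.

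\begin{example}[{\citealp[Example 1]{li2026}}]
One worker faces two uninformed firms. His two equally likely types have values $(a_A,a_B,b_A,b_B)=(6,8,8,-1)$ and $(8,1,-3,10)$. Take the path from $B$ through the worker to $A$, with $\mu$ assigning him to $B$. Then
\[
\theta^\mu_{1A}=4,\quad\theta^\mu_{0B}=-\tfrac92,\quad\theta^\nu_{1B}=1,\quad\theta^\nu_{0A}=-\tfrac52,
\]
so $R=-2$. If $b_B$ is replaced by its mean, $\theta^\nu_{1B}$ becomes $\frac{13}2$ and $R=\frac72$. Comonotonicity still fails at $A$, but the round-trip value is now positive.
\end{example}

If $h$ is an endpoint of a path $c$ and lies on the edge $ij$, its \emph{rent} is
\[
\rho_h(c)=
\begin{cases}
a_{ij}(t)-\min_{s\in K}a_{ij}(s)&\text{if }h=i,\\
\E[b_{ij}\mid\Pi_j(t)]-\min_{s\in K}\E[b_{ij}\mid\Pi_j(s)]&\text{if }h=j.
\end{cases}
\]
When $i$ works for $j$, the payoff of $h$ at $t$ equals this rent plus the slack of $h$'s individual rationality inequality. That inequality is one of the chain inequalities.

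Given two outcomes, the pairs matched in exactly one of them form disjoint chains. I say that the outcomes \emph{differ along} each of these chains.

\begin{lemma}[Slack]\label{lem:slack}
If two outcomes in $S^B(t,\Pi)$ differ along $c$, the slacks of the chain inequalities add up to $-R(c)$. Hence $R(c)\le0$. If $R(c)=0$, then $b\in\cH$, and each endpoint earns exactly its rent in the outcome in which it is matched.
\end{lemma}

\begin{lemma}[Realization]\label{lem:real}
Let $c$ be a chain with $R(c)\le0$ and with $N$ chain inequalities, and let $M>0$. There are a shift and wages $p,q$ such that $(\mu,p)$ and $(\nu,q)$ are both stable, every chain inequality has slack $-R(c)/N$, and every other nontrivial inequality has slack at least $M$.
\end{lemma}

\subsection{The characterization}

\begin{theorem}\label{thm:main}
Fix any market, any $t$ and any $\Pi$.
\begin{enumerate}
\item Payoff Lone Wolf holds for agent $h$ at every shift if and only if every path $c$ with endpoint $h$ has $R(c)\ge0$, with strict inequality whenever $\rho_h(c)>0$.
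\item If $R(c)\ge0$ for every path, matched-set Lone Wolf holds whenever $b\notin\cH$. Otherwise it fails robustly.
\item If $R(c)\ge0$ for every chain, then whenever $b\notin\cH$ the matching is unique, the lattice property holds, and a nonempty stratum has worker-optimal and firm-optimal outcomes. Otherwise uniqueness and the lattice property both fail robustly.
\end{enumerate}
\end{theorem}

Each property therefore either holds generically or fails robustly in parts (ii) and (iii). The generic lattice property is equivalent to generic uniqueness, and it implies generic Lone Wolf. Theorem~\ref{thm:corr} below shows that the last implication is strict.

The positive statements are not vacuous. Every matching is stable on an open set of shifts: give its pairs high wages and much higher shifts, and give all other pairs very negative shifts.

\section{Conditions on values}\label{sec:values}

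Comonotonicity forbids adverse selection at every firm. A negative round trip requires much more than one instance of it.

\begin{definition}\label{def:cross}
Worker $i$ has a \textbf{crossing} if there are firms $j,\ell\in J$ and types $r',r,s,s'\in T_i$, not necessarily distinct, such that, with $\delta=a_{ij}-a_{i\ell}$,
\[
\delta(r')\le\delta(r)<\delta(s)\le\delta(s'),\qquad b_{ij}(s')<b_{ij}(r),\qquad b_{i\ell}(r')<b_{i\ell}(s).
\]
\end{definition}

The definition is symmetric in $j$ and $\ell$. A crossing violates comonotonicity at both firms. So there is none if, for each pair of firms, just one of the two comonotonicity implications holds.

\begin{example}[Vertical markets]
Let types be real numbers. Suppose that every $b_{ij}$ is nondecreasing, and that firms are ranked so that $a_{ij}-a_{i\ell}$ is nondecreasing when $j$ ranks above $\ell$. This includes the monotone supermodular markets of \citet{lmps2014}. For such $j$ and $\ell$, $\delta(r)<\delta(s')$ implies $r<s'$ and hence $b_{ij}(r)\le b_{ij}(s')$. There is therefore no crossing. Comonotonicity fails as soon as $\delta$ is nonconstant and $b_{i\ell}$ is strictly increasing.
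\end{example}

To state maximality, define an \emph{extension} of worker $i$ to be a market and a stratum with the following features:
\begin{itemize}
\item the firms are unchanged, and posterior independence holds;
\item worker $i$ keeps his values $a_{ij}$, and firms value him at $\lambda b_{ij}+x_{ij}$ for some $\lambda>0$ and constants $x_{ij}$;
\item every other worker $k$ has $a_{kj}\equiv0$ for all $j$, and so satisfies additive separability.
\end{itemize}

\begin{theorem}[Maximal domain]\label{thm:values}
\leavevmode
\begin{enumerate}
\item Suppose that values are additively separable, or that no worker has a crossing and posterior independence holds. Then $R(c)\ge0$ for every chain, and firm-side payoff Lone Wolf holds. If $b\notin\cH$, all the conclusions of the first sentence of Theorem~\ref{thm:main}(iii) hold.
\item A worker who has a crossing has an extension in which matched-set Lone Wolf and the lattice property fail robustly. With at least three firms, he also has one in which firm-side payoff Lone Wolf fails.
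\end{enumerate}
\end{theorem}

Part (i) contains Theorems 1, 2, 4 and 5 of \citet{li2026} and the generic parts of Theorems 3 and 6 there. It enlarges the domain, and it strengthens invariance of the unmatched agents to uniqueness of the matching. For part (ii), consider conditions on a single worker's values that admit separable workers and are invariant under rescaling and shifting firms' values. Comonotonicity is one. Among those that deliver the results under posterior independence, the absence of crossings is the weakest.

Theorem 6 of \citet{li2026} also has a non-generic part: under comonotonicity and posterior independence, matched-set Lone Wolf implies the lattice property for \emph{all} firm values. For that assertion comonotonicity is already maximal.

\begin{proposition}[Ties]\label{prop:ties}
A worker who violates comonotonicity has an extension in which matched-set Lone Wolf holds and the lattice property fails.
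\end{proposition}

\section{Conditions on beliefs}\label{sec:beliefs}

\subsection{Correlated types}

Fix $\beta$, an event $K$ and $t\in K$. Call $\Pi$ \emph{compatible} if $K_\Pi(t)=K$. Let $\Pi^K$ be a compatible structure in which $K$ is a cell of every firm. It is the least favorable case, by an averaging argument like that of \citet{aumann1976}.

\begin{lemma}[Coarsening]\label{lem:coarse}
Under any compatible $\Pi$, every threshold and every round-trip value is at least as large as under $\Pi^K$. In particular, $S^B(t,\Pi)\subseteq S^B(t,\Pi^K)$.
\end{lemma}

Call two workers \emph{linked} if their types are not independent under $\beta(\cdot\mid K)$.

\begin{theorem}[Correlation]\label{thm:corr}
Suppose that there are at least three firms.
\begin{enumerate}
\item Firm-side payoff Lone Wolf holds for all comonotone values and all compatible $\Pi$ if and only if every worker is linked to at most one other. The same condition is necessary and sufficient for generic matched-set Lone Wolf.
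\item The lattice property holds generically for all comonotone values and all compatible $\Pi$ if and only if no two workers are linked.
\end{enumerate}
\end{theorem}

A round trip turns negative here only if a worker's acceptance is good news about the incumbent in both directions. On a path the two incumbents are different workers. On a cycle of length four they coincide, which explains the gap between the two parts.

Without links, it is enough to test one worker and two firms at a time.

\begin{proposition}[A local test]\label{prop:local}
Suppose that no two workers are linked, and take expectations under $\beta(\cdot\mid K)$. The lattice property holds generically for every compatible $\Pi$ if and only if, for every worker $i$ and all distinct firms $j,\ell$, with $\delta=a_{ij}-a_{i\ell}$,
\begin{multline}\label{eq:local}
\max_{s\in K}\bigl\{\delta(s)+\E[b_{ij}\mid\delta\ge\delta(s)]\bigr\}\\
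+\max_{s\in K}\bigl\{-\delta(s)+\E[b_{i\ell}\mid\delta\le\delta(s)]\bigr\}\ \ge\ \E[b_{ij}+b_{i\ell}].
\end{multline}
This holds for arbitrary $a$ if $b_{ij}=\lambda_{ij}f_i(t_i)+x_{ij}$ for some functions $f_i$ and constants $\lambda_{ij}\ge0$ and $x_{ij}$.
\end{proposition}

\subsection{Observability within matched pairs}

Say that firm $j$ \emph{knows} worker $i$ if $t_i$ is constant on every cell of $\Pi_j$. Let $S^O(t,\Pi)$ consist of the outcomes in the stratum in which every matched firm knows its worker. \citet{li2026} notes that the Lone Wolf results hold on this set without restrictions on values, and asks about the lattice results.

\begin{theorem}[Observability]\label{thm:obs}
Values and beliefs are arbitrary.
\begin{enumerate}
\item If $b\notin\cH$, the matching is unique and the lattice property holds on $S^O(t,\Pi)$.
\item If $K$ is a product set, matched-set Lone Wolf on $S^O(t,\Pi)$ implies the lattice property on $S^O(t,\Pi)$, for every $b$.
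\item The implication in (ii) is false for general $K$. In Example~\ref{ex:obs}, all agents are matched in every outcome of $S^O(t,\Pi)$, but two of these outcomes have no join and none is worker-optimal.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:obs}
Workers $1$ and $2$ have types in $\{0,1\}$, worker $3$ has one type, and the prior is uniform. Firms $A$ and $B$ are fully informed. Firm $C$ learns only whether $t_1=t_2$. The true types are $t_1=t_2=0$, so $K=\{t_1=t_2\}$. Values are
\[
\begin{array}{c|cc}
\text{pairs }(i,j)&a_{ij}&b_{ij}\\\hline
(1,A),\ (2,B)&0&3-t_i\\
(1,B),\ (2,A)&-2t_i&3+t_i\\
(1,C),\ (3,C)&0&3\\
(2,C),\ (3,A),\ (3,B)&0&-10
\end{array}
\]
\end{example}

\section{Concluding remarks}\label{sec:end}

The signs of the round-trip values determine when the Lone Wolf and lattice theorems survive private information. Adverse selection in one direction does no harm; a failure requires that it protect two matchings from each other. Some questions are not settled here.

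\paragraph{The exceptional set.}
Theorem~\ref{thm:main} does not decide the lattice property for a given $b\in\cH$. Proposition~\ref{prop:ties} and Example~\ref{ex:obs} show that it can fail there even when the unmatched agents are invariant.

\paragraph{A fixed information structure.}
Theorem~\ref{thm:corr} is uniform over compatible structures. For one given $\Pi$, I have no description of the harmless correlations that is simpler than Theorem~\ref{thm:main}.

\paragraph{Other models.}
I use the blocking condition of \citet{chenhu2024}, as \citet{li2026} does. I have not treated the variant in \citet{liu2020}, which truncates the value of the incumbent match at zero, or firms with several workers.

\appendix
\titleformat{\section}{\centering\normalfont\normalsize\scshape}{Appendix \thesection:}{0.5em}{}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\renewcommand{\theHlemma}{A.\arabic{lemma}}
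\section{Proofs}\label{app}

Payoffs in $(\mu,p)$ are written $(u,v)$, and payoffs in $(\nu,q)$ are written $(\hat u,\hat v)$. The total payoff at $s$ in any outcome with matching $\mu$ is
\[
V_s(\mu)=\sum_{ij\in\mu}\bigl(a_{ij}(s)+\E[b_{ij}\mid\Pi_j(s)]\bigr).
\]

\subsection{Proofs for Section~\ref{sec:main}}

\begin{proof}[Proof of Lemma~\ref{lem:theta}]
For $j=0$, \eqref{eq:ineq} says that $u_i\ge0$ on $K$. For $i=0$, it says that $v_j\ge0$ on $K$. Now let $i\in I$, $j\in J\setminus\{\mu(i)\}$ and $k=\mu(j)$. An offer $w$ is accepted on $D=\{\delta>p_i-w\}$.

Suppose that it blocks at $s\in K$, and let $s^\circ$ minimize $\delta$ on $\Pi_j(s)\cap D$. This set equals $\Pi_j(s^\circ)\cap\{\delta\ge\delta(s^\circ)\}$. The expectation of $b_{ij}-b_{kj}$ on it exceeds $w-p_k$, which exceeds $p_i-\delta(s^\circ)-p_k$. So \eqref{eq:ineq} fails.

Conversely, suppose that \eqref{eq:ineq} fails, and let $s$ attain the maximum in \eqref{eq:theta}. For small $\varepsilon>0$, the offer $w=p_i-\delta(s)+\varepsilon$ has $D=\{\delta\ge\delta(s)\}$ and blocks at $s$.
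\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
The solutions of \eqref{eq:ineq} are closed under coordinatewise maximum and minimum. These operations give the join and the meet. The solution set is closed, and individual rationality bounds it. A nonempty compact sublattice of Euclidean space has a greatest and a least element.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slack}]
On $c$ the two outcomes use the two matchings $\mu,\nu$ of the chain; let their wages be $p,q$. Every agent on $c$ occurs once in $P(\nu)$, so
$\sum_{(i,j)\in P(\nu)}(p_i-p_{\mu(j)})=0$. The same holds for $q$ and $P(\mu)$. The slacks therefore sum to $-R(c)$. If $R(c)=0$, they all vanish. The first sum in \eqref{eq:R} is then zero, so $b\in\cH$, and the endpoints earn their rents.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
Give each edge $e$ of $c$ two unknowns $w_e$ and $y_e$, and set $x_e=w_e+y_e$. Unknowns with a null index are zero. Let $p_i=w_{i\mu(i)}$ and $q_i=w_{i\nu(i)}$. For agents on $c$ put
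\[
g(i)=w_{i\nu(i)}-w_{i\mu(i)},\qquad g(j)=y_{\mu(j)j}-y_{\nu(j)j},
\]
and put $g(0)=0$. In terms of the unshifted thresholds, the chain inequalities have slacks
\[
g(j)-g(i)-\theta^\mu_{ij}\ \text{ on }P(\nu),\qquad g(i)-g(j)-\theta^\nu_{ij}\ \text{ on }P(\mu).
\]
Draw an arc $i\to j$ for each $(i,j)\in P(\nu)$ and an arc $j\to i$ for each $(i,j)\in P(\mu)$, identifying the two null agents. The arcs form one directed cycle, which passes through $0$ if $c$ is a path. Require $g$ to increase along each arc by its threshold minus $R(c)/N$. These increments sum to zero, so such a $g$ exists, and it does not depend on $M$. Every chain inequality now has slack $-R(c)/N$.

Each $w_e$ enters $g$ at one worker only, and each $y_e$ at one firm only. At an endpoint, $g$ determines the single unknown. At any other agent on $c$, it determines the two unknowns up to a common constant. Individual rationality of that agent bounds them from below, so large constants give it slack at least $M$ in both outcomes. Every remaining nontrivial inequality belongs to a pair $(i,j)\in I\times J$ that is not an edge of $c$. A sufficiently negative $x_{ij}$ gives it slack at least $M$.
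\end{proof}

For two outcomes define
\[
F(p,q)=\sum_{i\in I}\max\{u_i(t),\hat u_i(t)\}+\sum_{j\in J}\min\{v_j(t),\hat v_j(t)\}.
\]
If they have a join, then $F(p,q)=V_t(\kappa)$ for some matching $\kappa$. So at a given shift, the lattice property allows $F$ only finitely many values on pairs of stable outcomes.

\begin{lemma}[Cycles]\label{lem:cycle}
Let $c$ be a cycle with $R(c)\le0$. There is a shift $x$ at which both $\mu$ and $\nu$ support stable outcomes, and at which the lattice property fails if $V_t(\mu)\ne V_t(\nu)$. It can be taken arbitrarily large on the edges of $c$ and arbitrarily negative elsewhere. If $R(c)<0$, the first sentence of the conclusion holds at all shifts near $x$.
\end{lemma}

\begin{proof}
Use the construction of Lemma~\ref{lem:real}. On a cycle all the unknowns can be taken large, which gives the claim about the size of $x$. For agents on $c$, the differences $\hat u_i(t)-u_i(t)$ and $v_j(t)-\hat v_j(t)$ equal $g(i)$ and $g(j)$ plus constants, so they do not depend on $M$. Choose $Z$ larger than their absolute values, and then $M>Z$.

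Add $\tau\in[-Z,Z]$ to the wage of every worker employed under $\nu$. This leaves the chain inequalities unchanged and changes other slacks by at most $Z$, so the outcome remains stable. It raises each of the differences above by $\tau$. Hence $F=V_t(\nu)$ at $\tau=Z$ and $F=V_t(\mu)$ at $\tau=-Z$. If these numbers differ, the continuous function $F$ takes infinitely many values, and the lattice property fails. If $R(c)<0$, all the nontrivial inequalities used are strict, uniformly in $\tau$, and persist at nearby shifts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Suppose that the condition holds, and that $h$ is matched in exactly one of two stable outcomes. They differ along a path $c$ with endpoint $h$. By Lemma~\ref{lem:slack}, $R(c)=0$ and $h$ earns $\rho_h(c)$ when matched. The condition forces $\rho_h(c)=0$. Conversely, if the condition fails at $c$, Lemma~\ref{lem:real} gives two stable outcomes. In one of them $h$ is unmatched, and in the other $h$ earns $\rho_h(c)-R(c)/N>0$.

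(ii) Outcomes with different unmatched agents differ along a path. If its value is nonnegative, Lemma~\ref{lem:slack} gives $b\in\cH$. If some path has $R(c)<0$, Lemma~\ref{lem:real} gives two outcomes with different unmatched agents in which all nontrivial inequalities are strict. They remain stable on an open set of shifts.

(iii) The same arguments, applied to all chains, prove the claims about uniqueness. Proposition~\ref{prop:one} then gives the other positive claims. It remains to show that the lattice property fails robustly if $R(c)<0$.

If $c$ is a cycle, apply Lemma~\ref{lem:cycle}. The difference $V_t(\nu)-V_t(\mu)$ is a nonconstant affine function of the shift, so it is nonzero on a nonempty open subset of the neighborhood given there.

If $c$ is a path, fix any shift in the open set from (ii). Both outcomes are stable, with all nontrivial inequalities strict, for all $(p,q)$ in some open ball. Suppose that the lattice property holds. Then $F$ is constant on the ball. Choose a point of the ball at which no agent on $c$ is indifferent between the outcomes at $t$. The derivative of $F$ in the wage of an edge $ij$ vanishes only if the join takes the payoffs of $i$ and $j$ from the same outcome. So it takes the payoffs of all agents on $c$ from the same outcome.

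But an endpoint earns a positive payoff when matched. The join therefore takes a worker endpoint's payoff from the outcome in which he is matched, and a firm endpoint's payoff from the outcome in which it is unmatched. Two endpoints on the same side are matched in different outcomes. Two endpoints on opposite sides are matched in the same outcome. In both cases the join uses different outcomes at the two ends, a contradiction.
\end{proof}

\subsection{Proofs for Section~\ref{sec:values}}

For $s\in K$, let
\[
\eta^\mu_{ij}(s)=a_{ij}(s)-a_{i\mu(i)}(s)+\E[b_{ij}-b_{\mu(j)j}\mid\Pi_j(s)].
\]
The sum of these terms over $P(\nu)$ is $V_s(\nu)-V_s(\mu)$. Hence, for every $s\in K$,
\begin{equation}\label{eq:gap}
R(c)=\sum_{P(\nu)}\bigl(\theta^\mu_{ij}-\eta^\mu_{ij}(s)\bigr)+\sum_{P(\mu)}\bigl(\theta^\nu_{ij}-\eta^\nu_{ij}(s)\bigr).
\end{equation}
A term with a null agent is nonnegative by \eqref{eq:theta}. At $s=t$ it equals the rent of the endpoint concerned.

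Let $\delta,X,Y$ be real functions on a finite set $U$. Define a crossing as in Definition~\ref{def:cross}, with $X,Y$ in place of $b_{ij},b_{i\ell}$. Call $z\in U$ a \emph{pivot} of $U$ if
\begin{itemize}
\item every value of $X$ on $\{\delta\ge\delta(z)\}$ is at least every value of $X$ on $\{\delta<\delta(z)\}$, and
\item every value of $Y$ on $\{\delta\le\delta(z)\}$ is at least every value of $Y$ on $\{\delta>\delta(z)\}$.
\end{itemize}
A pivot of $U$ is also a pivot of each subset that contains it.

\begin{lemma}[Pivots]\label{lem:pivot}
A nonempty set without a crossing has a pivot.
\end{lemma}

\begin{proof}
Call the elements of $\delta(U)$ levels. If $\delta(r)<\delta(s')$ and $X(s')<X(r)$, call the set of levels in $(\delta(r),\delta(s')]$ an $X$-interval. If $\delta(r')<\delta(s)$ and $Y(r')<Y(s)$, call the set of levels in $[\delta(r'),\delta(s))$ a $Y$-interval. An element is a pivot exactly when its level lies in none of these intervals.

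Suppose that they cover all levels, and take a minimal subcover. Its intervals can be ordered so that their least elements and their greatest elements both increase strictly. The first contains the lowest level, so it is a $Y$-interval. The last contains the highest level, so it is an $X$-interval. Thus some $Y$-interval $[\delta(r'),\delta(s))$ is immediately followed by an $X$-interval $(\delta(r),\delta(s')]$. Comparing least elements gives $\delta(r')\le\delta(r)$. Comparing greatest elements gives $\delta(s)\le\delta(s')$. No level lies between the two intervals, so $\delta(r)<\delta(s)$. This is a crossing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}(i)]
By Theorem~\ref{thm:main}, it suffices to show that $R(c)\ge0$ for every chain, and that $R(c)\ge\rho_j(c)$ for every firm endpoint $j$.

\emph{Additive separability.} Use \eqref{eq:gap} with $s=t$. For a worker who is not an endpoint, $\delta$ is constant and both of his terms are nonnegative. Consider a worker endpoint, say with $\nu(i)=j\in J$ and $\mu(i)=0$. In \eqref{eq:theta}, take a minimizer of $a_{ij}$ on $\Pi_j(t)$. This gives $\theta^\mu_{ij}-\eta^\mu_{ij}(t)\ge-\rho_i(c)$, which his other term $\rho_i(c)$ offsets. The remaining terms are the rents of the firm endpoints.

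\emph{No crossings, Step 1: choice of a profile.} For each worker $i$ on $c$, consider the functions
\[
\delta_i=a_{i\nu(i)}-a_{i\mu(i)},\qquad X_i=b_{i\nu(i)},\qquad Y_i=b_{i\mu(i)}
\]
on $T_i$. They have no crossing; for an endpoint this is because $X_i$ or $Y_i$ is zero. By Lemma~\ref{lem:pivot}, list $T_i$ so that each type is a pivot of the set formed by itself and the later types. The earliest type of any subset is then a pivot of that subset.

Order the workers on $c$ in any way. Let $s^*\in K$ lexicographically minimize the vector of their positions in these lists. By full support and posterior independence, each cell $\Pi_j(s^*)$ is a product set, and it is contained in $K$. So $s^*_i$ is the earliest type in the projection of that cell on $T_i$. It is therefore a pivot of the projection.

\emph{Step 2: $R(c)\ge0$.} Let $ij$ be an edge of $\nu$. Conditioning $\Pi_j(s^*)$ on $\{\delta_i\ge\delta_i(s^*)\}$ weakly raises the expectation of $b_{ij}$, by the first pivot property. It leaves the expectation of $b_{\mu(j)j}$ unchanged, by posterior independence. So $\theta^\mu_{ij}\ge\eta^\mu_{ij}(s^*)$. The second pivot property gives $\theta^\nu_{ij}\ge\eta^\nu_{ij}(s^*)$ on the edges of $\mu$. All terms of \eqref{eq:gap} are thus nonnegative at $s^*$.

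\emph{Step 3: firm endpoints.} Label the matchings so that $\mu(j)=0$ and $\nu(j)=i$, and put $i$ first in Step 1. Then $s_i^*$ is a pivot of the projection of the whole of $K$. Let $D=\{\delta_i\ge\delta_i(s^*)\}$. I claim that
\[
\theta^\mu_{ij}\ge\delta_i(s^*)+\E[b_{ij}\mid\Pi_j(t)].
\]
If $\Pi_j(t)$ meets $D$, take in \eqref{eq:theta} a minimizer of $\delta_i$ on the intersection. Otherwise take $s^*$. In both cases the claim follows because every value of $b_{ij}$ on $K\cap D$ is at least every value on $K\setminus D$.

Adding $\theta^\nu_{0j}=-\min_{s\in K}\E[b_{ij}\mid\Pi_j(s)]$ gives
\[
\theta^\mu_{ij}+\theta^\nu_{0j}\ge\delta_i(s^*)+\rho_j(c)=\eta^\mu_{ij}(s^*)+\eta^\nu_{0j}(s^*)+\rho_j(c).
\]
The other terms of \eqref{eq:gap} are nonnegative by Step 2, so $R(c)\ge\rho_j(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}(ii)]
Take a crossing, and write $X=b_{ij}$ and $Y=b_{i\ell}$ for the original values. If $X(s)<X(r)$, replace $s'$ by $s$. If $Y(r)<Y(s)$, replace $r'$ by $r$. The result is still a crossing. Now either $s'=s$ or $X(s')<X(r)\le X(s)$. Likewise, either $r'=r$ or $Y(r')<Y(s)\le Y(r)$.

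\emph{Step 1: adverse selection at both firms.} Let $U=\{r',r,s,s'\}$. Partition it for firm $j$ into $\{r,s,s'\}$ and the rest, and for firm $\ell$ into $\{r',r,s\}$ and the rest. Denote the blocks containing $z$ by $B(z)$ and $B'(z)$. Let $\pi$ be a full-support distribution on $U$ that puts almost all of its mass, equally, on $r'$ and $s'$. Then
\[
X(s')\le\E_\pi[X\mid\{s,s'\}]<X(r),\qquad Y(r')\le\E_\pi[Y\mid\{r',r\}]<Y(s).
\]
Put $\xi(z)=\E_\pi[X\mid B(z)]$ and $\xi'(z)=\E_\pi[Y\mid B'(z)]$. For sufficiently large $\lambda$ and all $z\in U$,
\begin{align}
\delta(z)+\lambda\bigl(\E_\pi[X\mid B(z),\,\delta\ge\delta(z)]-\xi(z)\bigr)&\le\delta(r),\label{eq:up}\\
-\delta(z)+\lambda\bigl(\E_\pi[Y\mid B'(z),\,\delta\le\delta(z)]-\xi'(z)\bigr)&\le-\delta(s).\label{eq:down}
\end{align}
Indeed, the coefficient of $\lambda$ in \eqref{eq:up} is zero for $z\in\{r',r\}$ and negative for $z\in\{s,s'\}$. The argument for \eqref{eq:down} is symmetric. Fix such a $\lambda$, and multiply all firms' values of $i$ by it.

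\emph{Step 2: the extension.} Add workers $k$ and $k'$ with types in $\{-1,1\}$. For small $\varepsilon>0$, set
\[
b_{kj}=\lambda t_k/\varepsilon,\qquad b_{k'\ell}=\lambda t_{k'}/\varepsilon,
\]
and let all their other values be zero. On $K=U\times\{-1,1\}^2$, let the prior be proportional to
\[
\pi(z)\,\bigl(1+\varepsilon t_k\xi(z)\bigr)\,\bigl(1+\varepsilon t_{k'}\xi'(z)\bigr),
\]
and give all other profiles positive weight. Within $K$, firm $j$ observes $B(z)$ and $t_{k'}$, and firm $\ell$ observes $B'(z)$ and $t_k$. All other cells are singletons. The two partitions connect $K$, so it is the common knowledge event at any $t\in K$. Posterior independence holds, because $\xi$ is constant on the blocks of $j$ and $\xi'$ on those of $\ell$.

\emph{Step 3: a negative path.} Consider the path $k',\ell,i,j,k$, with $\mu=\{i\ell,kj\}$ and $\nu=\{k'\ell,ij\}$. In a cell of $j$ with block $B(z)$, the expectation of $b_{kj}$ is $\lambda\xi(z)$, also conditional on $i$'s type. The posterior on $i$'s type tends to $\pi(\cdot\mid B(z))$ as $\varepsilon\to0$. Hence $\theta^\nu_{kj}\to0$, and the limit of $\theta^\mu_{ij}$ is at most $\delta(r)$ by \eqref{eq:up}. Symmetrically, $\theta^\mu_{k'\ell}\to0$, and the limit of $\theta^\nu_{i\ell}$ is at most $-\delta(s)$. The two remaining thresholds $\theta^\mu_{k0}$ and $\theta^\nu_{k'0}$ are zero.

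Since $\delta(r)<\delta(s)$, we have $R(c)<0$ for small $\varepsilon$. Attaching a third firm to $k$ gives a path with a firm endpoint and the same value, since both values of the new pair are zero. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ties}]
Let $\delta=a_{ij}-a_{i\ell}$, $X=b_{ij}$ and $Y=b_{i\ell}$, and suppose that $\delta(r)<\delta(s)$ and $X(s)<X(r)$. Multiply firms' values of $i$ by $\lambda$, and add one worker $k$ with types $r,s$. On $K=\{r,s\}^2$, let the two types have uniform marginals and agree with probability $\frac23$. Give the other profiles positive weight. Within $K$, firm $j$ observes only $t_k$ and firm $\ell$ observes only $t_i$. All other cells are singletons. Posterior independence holds, since every cell fixes at least one of the two types. Take $t\in K$ with $t_i=s$.

With expectations conditional on $K$, set $b_{kj}(t_k)=\lambda\E[X\mid t_k]$, and choose $b_{k\ell}$ so that $\E[b_{k\ell}\mid t_i]=\lambda Y(t_i)$. The latter is an invertible system of two equations. All other values of $k$ are zero. Each of the two firms now has the same expected value for $i$ and for $k$, in each of its cells in $K$.

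Consider the cycle with $\mu=\{i\ell,kj\}$ and $\nu=\{ij,k\ell\}$. Then $\theta^\mu_{k\ell}=\theta^\nu_{kj}=0$ and $\theta^\nu_{i\ell}=-\delta(r)$. For large $\lambda$ we also have $\theta^\mu_{ij}=\delta(r)$, because $X(s)<\E[X\mid t_k]$. So $R(c)=0$.

At the shift of Lemma~\ref{lem:cycle} all chain inequalities bind, which gives $\delta(r)+x(\nu)-x(\mu)=0$. Therefore
\[
V_t(\nu)-V_t(\mu)=\delta(s)+x(\nu)-x(\mu)=\delta(s)-\delta(r)>0,
\]
and the lattice property fails. Take the shift so negative off the cycle that no other pair can be matched individually rationally. Take it so large on the cycle that an unemployed worker and an idle firm on it would block. Then exactly $i,k,j,\ell$ are matched in every stable outcome.
\end{proof}

\subsection{Proofs for Section~\ref{sec:beliefs}}

\begin{proof}[Proof of Lemma~\ref{lem:coarse}]
Fix a threshold and $s\in K$. Let $D=\{\delta\ge\delta(s)\}$ and $f=b_{ij}-b_{\mu(j)j}$. The number $\E[f\mid K\cap D]$ is an average of the numbers $\E[f\mid C\cap D]$ over the cells $C\subseteq K$ of $\Pi_j$ that meet $D$. Choose a cell that attains at least this average, and a minimizer $s^\circ$ of $\delta$ on $C\cap D$. The maximand in \eqref{eq:theta} under $\Pi$ at $s^\circ$ is at least the maximand under $\Pi^K$ at $s$. The other claims follow from \eqref{eq:R} and Lemma~\ref{lem:theta}.
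\end{proof}

The next two proofs use a decomposition under $\Pi^K$. Take expectations, maxima and minima on $K$. For a worker $i$ on $c$, write $j=\nu(i)$, $\ell=\mu(i)$, $k=\mu(j)$, $k'=\nu(\ell)$ and $\delta=a_{ij}-a_{i\ell}$. Put
\[
m_i=\theta^\mu_{ij}-\E[b_{ij}-b_{kj}],\qquad m_i'=\theta^\nu_{i\ell}-\E[b_{i\ell}-b_{k'\ell}].
\]
The subtracted expectations cancel against one another and against the thresholds of the pairs $(0,j)$. Hence
\begin{equation}\label{eq:decomp}
R(c)=\sum_{i\in I\text{ on }c}(m_i+m'_i).
\end{equation}
Offers that attract all types give $m_i\ge\min\delta$ and $m_i'\ge-\max\delta$. If $j=0$ then $m_i=\max\delta$, and if $\ell=0$ then $m_i'=-\min\delta$. So worker endpoints contribute nonnegative terms.

For any other worker, if $k$ is null or not linked to $i$, then
\begin{equation}\label{eq:m}
m_i=\max_{s}\bigl\{\delta(s)+\E[b_{ij}\mid\delta\ge\delta(s)]\bigr\}-\E[b_{ij}].
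\end{equation}
The symmetric formula holds for $m_i'$ if $k'$ is null or not linked to $i$.

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
\emph{Sufficiency.} Under comonotonicity, \eqref{eq:m} is at least $\max\delta$. So $m_i+m_i'\ge0$ if $k$ is null or not linked to $i$. By symmetry the same is true for $k'$. If there are no links, all chains therefore have nonnegative value. On a path, $k$ and $k'$ are distinct unless both are null. So if every worker has at most one link, all paths have nonnegative value. Lemma~\ref{lem:coarse} and Theorem~\ref{thm:main} give the generic claims for every compatible $\Pi$.

Under $\Pi^K$ firms have no rents, so Theorem~\ref{thm:main}(i) gives firm-side payoff Lone Wolf. Now let $\Pi$ be compatible, and let firm $j$ be unmatched in some outcome of $S^B(t,\Pi)$. Since $S^B(t,\Pi)\subseteq S^B(t,\Pi^K)$, we have $\E[v_j\mid K]=0$ in every outcome of $S^B(t,\Pi)$. As $v_j\ge0$ on $K$, it follows that $v_j(t)=0$.

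\emph{Necessity.} Work under $\Pi^K$. Let $i$ be linked to $k$ and to $k'$, where $k\ne k'$ for (i) and $k=k'$ for (ii). There is a set $G\subset T_i$ such that the event $\{t_i\in G\}$ is independent of neither $t_k$ nor $t_{k'}$. If no singleton has this property, take a type whose indicator is dependent only with $t_k$, together with one whose indicator is dependent only with $t_{k'}$.

Choose types $z$ of $k$ and $z'$ of $k'$ such that
\begin{align*}
\gamma&=\Pr(t_k=z\mid t_i\in G)-\Pr(t_k=z)>0,\\
\gamma'&=\Pr(t_{k'}=z'\mid t_i\notin G)-\Pr(t_{k'}=z')>0 .
\end{align*}
For two firms $j\ne\ell$, set
\[
a_{ij}=\mathbf 1_G,\qquad b_{kj}=\mathbf 1_{\{z\}}/\gamma,\qquad b_{k'\ell}=\mathbf 1_{\{z'\}}/\gamma',
\]
and let all other values be zero. These values are comonotone: firms' values of $i$ are constant, and so are the other workers' own values.

For (i), use the path $k',\ell,i,j,k$ extended to a third firm. For (ii), use the cycle $k,\ell,i,j$. With $\mu(i)=\ell$ and $\nu(i)=j$, we get $m_i=0$ and $m_i'=-1$. All other terms of \eqref{eq:decomp} vanish, so $R(c)=-1$. Apply Theorem~\ref{thm:main}, noting that shifts preserve comonotonicity.
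\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
By \eqref{eq:m}, inequality \eqref{eq:local} says that $m_i+m_i'\ge0$ for a worker whose neighbors on a chain are $j$ and $\ell$. It is sufficient by \eqref{eq:decomp}, Lemma~\ref{lem:coarse} and Theorem~\ref{thm:main}. It is necessary because $m_i+m_i'$ is the value of the path $\ell,i,j$ under $\Pi^K$.

For the last claim, let $d$ be the lowest value of $\delta$ on $K$ with $\E[f_i\mid\delta\le d]\ge\E[f_i]$. Either $\{\delta<d\}$ is empty or the mean of $f_i$ on it is below $\E[f_i]$. So $\E[f_i\mid\delta\ge d]\ge\E[f_i]$ as well. Use a profile with $\delta(s)=d$ in both maxima.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obs}]
(i) Let two outcomes in $S^O(t,\Pi)$ differ along $c$. On each edge of $c$ the firm knows the worker, so the conditioning event in \eqref{eq:theta} is its whole cell. Thus every term of \eqref{eq:gap} is nonnegative, at every $s\in K$. By Lemma~\ref{lem:slack}, $R(c)=0$ and $b\in\cH$. Observability depends only on the matching, so Proposition~\ref{prop:one} gives the lattice property for $b\notin\cH$.

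(ii) Let $(\mu,p)$ and $(\nu,q)$ belong to $S^O(t,\Pi)$. They differ along cycles only. On each cycle $R(c)=0$ by the proof of (i), so every chain inequality binds and every term of \eqref{eq:gap} vanishes at every $s\in K$. For each edge $ij$ of the cycle, this says that
\[
\hat u_i(s)-u_i(s)=v_j(s)-\hat v_j(s).
\]
These differences therefore have a common value $d(s)$ around the cycle. The cycle contains two distinct workers, and $d(s)$ is a function of the type of either one alone. Since $K$ is a product set, $d$ is constant on $K$.

Define $p'$ by adding $d$ to the wages $p$ on each cycle, and by using $q$ on pairs common to both matchings. Then $(\mu,p')$ and $(\nu,q)$ give every agent the same payoff at every $s\in K$. Firms know their workers in both outcomes, so acceptance of an offer never changes the value of a current match. A pair that is matched in neither outcome thus blocks one exactly when it blocks the other. A pair matched under $\nu$ cannot block $(\mu,p')$, because the firm knows the worker and their payoffs add up to their surplus. So $(\mu,p')\in S^O(t,\Pi)$. Every payoff vector of $S^O(t,\Pi)$ is therefore attained with the matching $\mu$, and Proposition~\ref{prop:one} applies.

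(iii) Firm $C$ knows only worker $3$, and individual rationality prevents him from working for $A$ or $B$. If he were unemployed, he would block with $C$. If worker $1$ or $2$ were unemployed, one of $A,B$ would be idle and would block with him at $t$. So the matching is $\mu=\{1A,2B,3C\}$ or $\nu=\{1B,2A,3C\}$.

We have $\theta^\mu_{1B}=\theta^\mu_{2A}=0$ and $\theta^\nu_{1A}=\theta^\nu_{2B}=0$. Hence workers $1$ and $2$ receive a common wage $z$ under either matching. Let $y$ be the wage of worker $3$. Individual rationality requires $0\le y\le3$, together with $0\le z\le2$ under $\mu$ and $2\le z\le3$ under $\nu$. Further, $\theta^\mu_{1C}=0$ and $\theta^\nu_{1C}=2$. The three pairs with $b_{ij}=-10$ have thresholds of at most $-11$ and impose nothing more.

The workers' payoffs at $t$ are therefore exactly the vectors $(z,z,y)$ with
\[
0\le y\le z\le2\qquad\text{or}\qquad 0\le y\le z-2\le1 .
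\]
This set contains $(2,2,2)$ and $(3,3,1)$, and no vector that is above both.
\end{proof}

\end{document}
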